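\documentclass[10pt]{amsart}
\usepackage{amssymb,amscd,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\phi}{\varphi}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\BB}{\mathbb B}
\newcommand{\ovk}{\overline K}
\newcommand{\Fnr}{F^{\rm nr}}
\newcommand{\rg}{{\rm R}\Gamma}
\newcommand{\Rsm}{{\rm R}_{\rm sm}}
\newcommand{\hk}{{\rm HK}}
\newcommand{\dr}{{\rm dR}}
\newcommand{\crr}{{\rm cr}}
\newcommand{\synt}{{\rm syn}}
\newcommand{\proet}{{\rm pro\acute et}}
\newcommand{\sg}{\mathscr G}
\newcommand{\so}{\mathscr O}
\newcommand{\sa}{\mathscr A}
\newcommand{\scc}{\mathscr C}
\newcommand{\sd}{\mathscr D}
\newcommand{\se}{\mathscr E}
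\newcommand{\sff}{\mathscr F}
\newcommand{\sm}{\mathscr M}
\newcommand{\sss}{\mathscr S}
\newcommand{\st}{\mathscr T}
\newcommand{\su}{\mathscr U}
\newcommand{\sx}{\mathscr X}
\newcommand{\Log}{{\rm Log}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Arithmetic pro-\'etale cohomology beyond the stable range]{On arithmetic $p$-adic pro-\'etale cohomology beyond the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We express the arithmetic $p$-adic pro-\'etale cohomology of any rigid analytic or dagger variety, in all degrees and for all Tate twists, as an explicit three-term complex made of Hyodo-Kato and filtered de Rham cohomology. This complex contains the syntomic complex of Colmez-Nizio\l, and the remaining term is attached by a trace map. The same formula holds for locally semistable local systems on smooth varieties, and for de Rham $\Z_p$-local systems on smooth proper varieties.
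\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix a prime $p$ and a complete discretely valued extension $K$ of $\Q_p$ with perfect residue field $k$. Put $F=W(k)[1/p]$. Choose an algebraic closure $\ovk$ of $K$, with completion $C$ and Galois group $\sg_K$. We write $\Fnr\subset\ovk$ for the maximal unramified extension of $F$ and $\chi$ for the cyclotomic character.

Colmez and Nizio{\l} \cite[Th.~1.1]{CN1} attached to a smooth dagger or rigid analytic variety $X$ over $K$ a Hyodo-Kato complex $\rg_\hk(X)$ and, for $r\geq 0$, a syntomic complex
\begin{equation}\label{syn}
\rg_\synt(X,\Q_p(r))\simeq\big[[\rg_\hk(X)]^{N=0,\phi=p^r}\xrightarrow{\iota_\hk}\rg_\dr(X)/F^r\big].
\end{equation}
They constructed a period morphism $\alpha_r$ from it to $\rg_\proet(X,\Q_p(r))$ and showed that $\tau_{\leq r}\alpha_r$ is a quasi-isomorphism. The truncation is unavoidable: for a point and $r=0$, the class $\log\chi$ is not in the image. The goal of this paper is to compute the whole pro-\'etale complex.

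\subsection{Main results}
We normalize $N$ by $v(p)=1$ and $\iota_\hk$ by $\log p=0$. Our formula involves one more map. For $X$ quasi-compact, the Hyodo-Kato isomorphism identifies $\rg_\dr(X)$ with $(\rg_\hk(X_C)\otimes_{\Fnr}\ovk)^{\sg_K}$. The normalized trace $\ovk\to\Fnr$ thus induces a left inverse of $\iota_\hk$,
$$\tr:\rg_\dr(X)\to\rg_\hk(X),$$
which extends to all $X$ by descent. If $X$ has a semistable model over $\so_K$, it is $1\otimes [K:F]^{-1}{\rm Tr}_{K/F}$.

\begin{theorem}\label{main}
Let $X$ be a rigid analytic or dagger variety over $K$, not necessarily smooth\footnote{For singular $X$, Hyodo-Kato and filtered de Rham cohomology are defined by \'eh-descent. All complexes live in the derived $\infty$-category of solid $\Q_p$-vector spaces.}, and let $r\in\Z$.
\begin{enumerate}
\item The complex $\rg_\proet(X,\Q_p(r))$ is naturally quasi-isomorphic to the total complex
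\begin{equation}\label{formula}
\Big[\rg_\hk(X)\xrightarrow{d_0}\rg_\hk(X)^{\oplus2}\oplus\rg_\dr(X)/F^r\oplus F^r\rg_\dr(X)\xrightarrow{d_1}\rg_\hk(X)\Big],
\end{equation}
where
$$d_0(x)=\big((1-p^{-r}\phi)x,\,Nx,\,\iota_\hk x,\,0\big),\qquad d_1(a,b,c,\omega)=Na-(1-p^{1-r}\phi)b-\tr\omega.$$
\item Omitting $F^r\rg_\dr(X)$ leaves the subcomplex \eqref{syn}. If $X$ is smooth and $r\geq0$, this subcomplex is the syntomic complex of \cite{CN1}, and its inclusion is $\alpha_r$ (up to the power of $p$ used to normalize the latter).
\end{enumerate}
\end{theorem}

The Hyodo-Kato isomorphism and the formula both extend to coefficients. We call a $\Q_p$-local system \emph{locally semistable} if, \'etale locally, it is semistable on some semistable formal model (see Section \ref{semistable}).

\begin{theorem}\label{coeff}
Let $\LL$ be a de Rham $\Q_p$-local system on a smooth rigid analytic variety $X$ over $K$. Assume that $\LL$ is locally semistable, or that $X$ is proper and $\LL$ has a $\Z_p$-lattice. There is a natural complex $\rg_\hk(X,\LL)$, defined without models and equipped with $\phi$, $N$, $\iota_\hk$, $\tr$, such that:
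\begin{enumerate}
\item If $X$ is quasi-compact, $\iota_\hk$ induces a quasi-isomorphism
$$\big(\colim_{[L:K]<\infty}\rg_\hk(X_L,\LL)\big)\otimes_{\Fnr}\ovk\simeq\rg_\dr(X,\LL)\otimes_K\ovk.$$
\item The complex $\rg_\proet(X,\LL)$ is naturally quasi-isomorphic to \eqref{formula}, formed with $r=0$ from $\rg_\hk(X,\LL)$ and $\rg_\dr(X,\LL)$.
\end{enumerate}
\end{theorem}
Here $\rg_\dr(X,\LL)$ is the de Rham complex of the filtered connection attached to $\LL$. For a point, we get a functorial complex built from $D_{\rm pst}(V)$ that computes all the Galois cohomology of a de Rham representation $V$.

For arbitrary $X$ and $r$, define $\rg_\synt$ by \eqref{syn} and $\alpha_r$ as its inclusion in \eqref{formula}. Theorem \ref{main} has the following consequences.

\begin{theorem}\label{groups}
\begin{enumerate}
\item There is a long exact sequence
$$\to H^{i-2}(F^r\rg_\dr(X))\xrightarrow{\partial}H^i_\synt(X,\Q_p(r))\xrightarrow{\alpha_r}H^i_\proet(X,\Q_p(r))\to H^{i-1}(F^r\rg_\dr(X))\to$$
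in which $\partial$ is, up to sign, $\tr$ followed by the edge map $H^{i-2}_\hk(X)\to H^i_\synt(X,\Q_p(r))$.
\item If $k$ is algebraically closed and $X$ is a smooth quasi-compact dagger variety, $\alpha_r$ is injective in all degrees. In general it is injective in degrees $\leq r+1$, and it can fail to be injective in degree $r+2$.
\item If $X$ is smooth and Stein or affinoid, then for $i\geq r+2$ there is an exact sequence
$$0\to H^{i-1}_\dr(X)^{\tr=0}\oplus\frac{H^{i-1}_\hk(X)^{\oplus2}}{(1-p^{-r}\phi,N)H^{i-1}_\hk(X)}\to H^i_\proet(X,\Q_p(r))\to H^i_\hk(X)^{N=0,\phi=p^r}\to0.$$
\end{enumerate}
\end{theorem}

\begin{remark}
Over $C$, the comparison theorem is due to Colmez-Nizio{\l} \cite{CN2}. Bosco \cite{Bo2} proved a version that holds in all degrees and allows singularities. To descend it to $K$, one must compute the Galois cohomology of infinite dimensional period modules, and this is the problem solved here. Over $K$, Hauck \cite{Ha} extended the stable range comparison to de Rham coefficients on smooth partially proper varieties over $\Q_p$, with injectivity in the next degree. Shao \cite{Sh} studies Hyodo-Kato cohomology of singular varieties, and Li \cite{Li} proves an arithmetic duality for smooth partially proper varieties when $k$ is finite.

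For a de Rham representation and finite $k$, the exact sequence of Theorem \ref{groups} is classical. It follows from \cite{BK} and local Tate duality, and its last map is Kato's dual exponential. See \cite{NN} for the relation with syntomic cohomology of algebraic varieties. Our proof uses no duality.
\end{remark}

\begin{remark}
The quasi-isomorphisms above depend on one choice, made in Proposition \ref{key} independently of $X$, $r$ and $\LL$. We do not prove Theorem \ref{coeff} for all de Rham local systems on non-proper varieties. Whether these are all locally semistable is the relative $p$-adic monodromy problem; see \cite{DMY}, \cite{Du} for recent work, which we do not use. Wherever the answer is positive, the extra hypothesis of Theorem \ref{coeff} holds automatically.
\end{remark}

\subsection{Proof of Theorem \ref{main}}
The main step involves no variety. Let $B_{\log}=B[\log[p^\flat]]$, where $B$ is the ring of functions on the Fargues-Fontaine space $Y$. The complex $\colim_L\rg(\sg_L,B_{\log})$ of $(\phi,N,\sg_K)$-modules has two cohomology groups: $\Fnr$ and the module coinduced from $\ovk$. This follows from the computation of $H^*(\sg_L,B)$ by Colmez-Gilles-Nizio{\l} \cite{CGN}. We determine the complex itself. Its class in ${\rm Ext}^2$ is a linear form $\ovk\to\Fnr$, and Galois equivariance forces this form to be a multiple of the trace. The multiple is the jump of the slope of the Newton polygon of $t$ at the point $\theta$, namely $1$.

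Next we define Hyodo-Kato cohomology by removing the coinduced part from the arithmetic cohomology of the period sheaf $\BB_{\log}[1/t]$. This is suggested by the view of Hyodo-Kato cohomology as de Rham cohomology of a relative Fargues-Fontaine curve \cite{AB}. The formula follows whenever this complex is a form of de Rham cohomology. That property can be checked in a single chart, where we identify the complex with log-crystalline cohomology.

\subsubsection*{Notation and conventions}
Varieties are separated, taut, countable at infinity and of finite dimension. The letter $L$ denotes a finite extension of $K$ in $\ovk$, and $F_L=L\cap\Fnr$. The fields $\Fnr$ and $\ovk$ are the colimits of their subfields finite over $F$.

Derived categories are bounded below, and tensor products are solid and derived. The base of $\otimes$ is $\Fnr$ for objects over $\Fnr$, and $F$ for objects over $F$, unless indicated. We use freely the following facts from the appendices of \cite{Bo1}: Fr\'echet spaces are flat, their solid tensor product is the completed one, exact sequences of Fr\'echet spaces stay exact as solid spaces, and continuous cochains compute group cohomology. We write $[A\to A']$ for a mapping fiber. Longer brackets denote total complexes starting in degree $0$.

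\section{Coinduced $(\phi,N)$-modules}
In this section we construct a complex of coinduced modules from which \eqref{formula} will be read off.

\subsection{The standard resolution}
Let $\su$ be the category of solid $\Fnr$-modules $W$ with a smooth semilinear action of $\sg_K$. Smooth means that $W=\colim_LW_L$, where $W_L:=W^{\sg_L}$. The functors $W\mapsto W_L$ are exact. Let $\sss$ be the category of objects of $\su$ with a bijective semilinear $\phi$ and a locally nilpotent linear $N$, commuting with $\sg_K$, such that $N\phi=p\phi N$.\footnote{It is enough for a complex that $\phi$ be bijective and $N$ locally nilpotent on cohomology: inverting $\phi$ and taking derived $N$-power torsion then gives an object of $\sd(\sss)$.}

For $W\in\su$, define $J(W)\in\sss$ by
$$J(W)_L=\bigoplus_{j\geq0}\prod_{n\in\Z}W_L,\qquad(\phi w)_{n,j}=p^jw_{n+1,j},\qquad(Nw)_{n,j}=w_{n,j+1},$$
with $a\in\Fnr$ acting on $w_{n,j}$ through $\phi^n(a)$. Put $\ev(w)=w_{0,0}$. The functor $J$ is exact and right adjoint to the forgetful functor: a map $\lambda:E\to W$ corresponds to $x\mapsto(\lambda(\phi^nN^jx))_{n,j}$.

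Let $\Phi$ be the right derived functor of $E\mapsto E_K^{N=0,\phi=1}$. By adjunction, $\ev$ gives $\Phi(J(W))\simeq W_K$. For $E\in\sss$, define endomorphisms of $J(E)$ in $\sss$ by
$$(\sigma w)_{n,j}=\phi(w_{n-1,j}),\qquad(\nu w)_{n,j}=N(w_{n,j})-p^nw_{n,j+1}.$$
They satisfy $\nu\sigma=p\sigma\nu$, and they induce $\phi$ and $N$ on $\Phi(J(E))=E_K$.

\begin{lemma}\label{resolution}
The following sequence is exact:
$$0\to E\to J(E)\xrightarrow{(1-\sigma,\nu)}J(E)^{\oplus2}\xrightarrow{(a,b)\mapsto\nu a-(1-p\sigma)b}J(E)\to0.$$
In particular $\Phi(E)\simeq[E_K]^{N=0,\phi=1}$.
\end{lemma}
\begin{proof}
The maps $1-\sigma$ and $1-p\sigma$ are surjective, and $w\mapsto(w_{0,j})_j$ identifies both kernels with $\bigoplus_jE$. Between these kernels $\nu$ induces $(w_j)\mapsto(Nw_j-w_{j+1})$. Since $N$ is locally nilpotent, this map is surjective with kernel $E$.
\end{proof}

\subsection{The trace complex}
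Let $\tr:\ovk\to\Fnr$ be the normalized trace, that is, the projector onto the invariants of inertia. For a complex $E$ in $\sss$, set
$$\st(E):=\Big[J(E)\xrightarrow{(1-\sigma,\nu,0)}J(E)^{\oplus2}\oplus J(E\otimes\ovk)\xrightarrow{(a,b,w)\mapsto\nu a-(1-p\sigma)b-J(\tr)w}J(E)\Big].$$
Lemma \ref{resolution} gives a distinguished triangle $E\to\st(E)\to J(E\otimes\ovk)[-1]$. Applying $\ev$ to the first term and to the summand $J(E\otimes\ovk)$ gives a map of complexes in $\su$
$$\ev_\st:\st(E)\to E\otimes(\ovk\oplus\ovk[-1]).$$

We say that $E\in\sd(\sss)$ is \emph{of Banach type} if, for some $L$, we have $E_L\otimes_{F_L}\Fnr\simeq E$ and $E_L$ is quasi-isomorphic to a bounded complex of Banach spaces over $F_L$.

\begin{lemma}\label{mu}
Let $E$ be of Banach type and $W=\Fnr$ or $\ovk$. The map $\mu:E\otimes J(W)\to J(E\otimes W)$ adjoint to $1\otimes\ev$ is a quasi-isomorphism. It induces $E\otimes\st(\Fnr)\simeq\st(E)$, compatibly with $\ev_\st$.
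\end{lemma}
\begin{proof}
As $N$ is locally nilpotent, we may check the first claim on the fibers of $N$. The coordinates with $j=0$ identify the map between these fibers with the colimit over $L'\supset L$ of the maps
$$(\phi^n\otimes1)_n:\ E_L\otimes_{F_L}\prod_nW_{L'}\to\prod_n(E_L\otimes_{F_L}W_{L'}).$$
These are quasi-isomorphisms, because $\phi$ is bijective and tensoring with a Banach space commutes with such products. The second claim holds because $\mu$ commutes with $\sigma$, $\nu$, $J(\tr)$ and $\ev$.
\end{proof}

\section{Galois cohomology of $B_{\log}$}
We now show that $\st(\Fnr)$ computes the Galois cohomology of $B_{\log}$. In this section we take $K=F$. The results then hold for any $K$, by restriction to $\sg_K$.

\subsection{Period rings}
For $s>0$, set $v_s(\sum p^n[x_n])=\min(n+sv(x_n))$, where $v(p^\flat)=1$. For an interval $I\subset(0,\infty)$, let $B^I$ be the completion of $W(\so_{C^\flat})[1/(p[p^\flat])]$ for the $v_s$, $s\in I$. Compact intervals will have rational endpoints. Put $B=B^{(0,\infty)}$, $\pi=[\varepsilon]-1$ and $t=\log[\varepsilon]$. We have $\phi:B^{pI}\simeq B^I$, and the maps $\theta\phi^n$ give $B^I/t\simeq\prod_{p^n\in I}C$.

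Let $B_{\log}=B[\ell]$, where $\ell=\log[p^\flat]$, $\phi\ell=p\ell$ and $N\ell=-1$. It maps to $B^+_\dr$ by $\ell\mapsto\log([p^\flat]/p)$. Let $\kappa$ be the class of the cocycle $g\mapsto g\ell-\ell\in\Z_pt$.

Recall that $\log[x]\in v(x)\ell+B$ for $x\in C^{\flat\times}$. The $n$th Teichm\"uller coefficient of $\pi$ has valuation at least $p^{1-n}/(p-1)$. Hence $v_s(\pi/[\varepsilon-1]-1)>0$ for $s<1$, and $v_s(t/\pi-1)>0$ for $s>1/p$. So there are logarithms, compatible with the Galois action,
\begin{equation}\label{logs}
\log\pi\in\tfrac p{p-1}\ell+B^{(0,1)},\qquad\log t\in\tfrac p{p-1}\ell+B^{(1/p,1)}.
\end{equation}

For a complex $W$ of solid semilinear representations of $\sg_K$ over $\Fnr$, let
$$\Rsm W=\colim_L\rg(\sg_L,W)\in\sd(\su)$$
be its derived smooth vectors. We represent it by the smooth vectors in the complex of homogeneous continuous cochains. By Tate's theorem, $\Rsm C(a)=0$ for $a\neq0$, and $(1,\log\chi)$ induces
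\begin{equation}\label{tate}
\ovk\oplus\ovk[-1]\simeq\Rsm C\simeq\Rsm B^+_\dr\simeq\Rsm B_\dr.
\end{equation}
We put $\scc=\Rsm B_{\log}$ and write $e=(e_0,e_1):\scc\to\ovk\oplus\ovk[-1]$ for the map induced by $B_{\log}\to B_\dr$.

\subsection{Cohomology groups}
For $p^n\in I$, let $\res_n:H^1(\sg_L,B^I)\to H^1(\sg_L,C)=L\log\chi\simeq L$ be induced by $\theta\phi^n$. For $U=(0,\infty)$, the exact sequence below is in \cite[\S3.1]{CGN}. We include a proof because we need other intervals.

\begin{proposition}\label{HB}
Let $U\subset(0,\infty)$ be an open interval. Then $H^0(\sg_L,B^U)=F_L$, $H^i(\sg_L,B^U)=0$ for $i\geq2$, and we have an exact sequence
$$0\to F_L\xrightarrow{\ \kappa\ }H^1(\sg_L,B^U)\xrightarrow{(\res_n)}\prod_{p^n\in U}L\to0.$$
\end{proposition}
\begin{proof}
Let $I\subset I'$ be compact subintervals of $U$, with $I$ in the interior of $I'$. The rings $B^I$, $B^{I'}$ satisfy the Tate-Sen conditions \cite[Prop.~1.1.12]{Be2}. After applying a large power of $\phi$, we may therefore assume that $I'\subset(0,1)$ and that
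$$\rg(\sg_L,B^I)\simeq\rg(\Gamma,A),\qquad\rg(\sg_L,B^{I'})\simeq\rg(\Gamma,A').$$
Here $\Gamma=\Gal(L(\mu_{p^\infty})/L)$, and $A$, $A'$ are the usual imperfect period rings of $L$.

Recall their structure from \cite{Be1}. The ring $A$ consists of the functions on a closed annulus over the maximal unramified subextension $F'$ of $L(\mu_{p^\infty})/F$. The form $d\pi$ generates its differentials, and $d\pi/\pi$ has nonzero residue. The Lie algebra of $\Gamma$ acts through $t\partial$, where $\partial=(1+\pi)d/d\pi$. Finally, $A/t=\prod_{p^{-n}\in I}L(\mu_{p^n})$.

For $g\in\Gamma$ close to $1$, the operators $g-1$ and $\log g$ on $A$ differ by an automorphism. So $H^i(\Gamma,A)$ is the space of $\Gamma$-invariants in the cohomology of $t\partial:A\to A$, on which $\Gamma$ acts through a finite quotient. This gives $H^0=F_L$, the vanishing in degrees $\geq2$, and an exact sequence
$$0\to(tA/t\partial A)^\Gamma\to H^1(\sg_L,B^I)\to\prod_{p^n\in I}L\to0.$$
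A form on the larger annulus with residue zero is exact on the smaller one. Hence the image of $tA'/t\partial A'$ in $tA/t\partial A$ is the $F'$-line spanned by $t\partial\pi/\pi\neq0$. This element is the class of $g\mapsto(g-1)\log\pi$, which is $\frac p{p-1}\kappa$ by \eqref{logs}. Thus, as $I$ grows, the left hand terms form a pro-constant system with value $F_L\kappa$. We conclude by passing to the derived limit over $I$.
\end{proof}

Let $Z\subset\scc^1$ be the module of cocycles. The map $H^1(e)$ gives $e_1:Z\to\ovk$, and we let $\res:Z\to J(\ovk)$ be its adjoint. For $E\in\sss$, we write $E_{L,m}$ for the kernel of $N^{m+1}$ on $E_L$.

\begin{corollary}\label{HC}
We have $[\scc^0\to Z]\simeq\scc\simeq\Rsm(B_{\log}[1/t])$, and the sequence
$$0\to\Fnr\to\scc^0\xrightarrow{d}Z\xrightarrow{\res}J(\ovk)\to0$$
is exact in $\sss$. It is the colimit of the exact sequences of Fr\'echet spaces
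\begin{equation}\label{frechet}
0\to F_L\to Y_{L,m}\to Z_{L,m}\to J(\ovk)_{L,m}\to0,\qquad Y_{L,m}:=\{x\in\scc^0_L:N^{m+1}x\in F_L\}.
\end{equation}
\end{corollary}
\begin{proof}
For $a\geq1$, the module $t^{-a}B/t^{1-a}B\simeq\prod_\Z C(-a)$ has no cohomology, so inverting $t$ changes nothing. By Proposition \ref{HB} and d\'evissage, the Fr\'echet complexes $\scc_{L,m}$ are exact in degrees $\geq2$. Since $\kappa\neq0$, we have $H^0(\sg_L,B_{\log})=F_L$.

The sequence $0\to B\to B_{\log}\xrightarrow{N}B_{\log}\to0$ now shows that $N$ is surjective on $H^1(\sg_L,B_{\log})$, with kernel $H^1(\sg_L,B)/F_L\kappa=\prod_\Z L$. So $\res:H^1(\sg_L,B_{\log})\to J(\ovk)_L$ is bijective on the kernels of $N$, and hence bijective. As $N$ is surjective on $\scc^0_L$, the exactness of \eqref{frechet} follows.
\end{proof}

\subsection{The extension class}

\begin{lemma}\label{hahn}
\begin{enumerate}
\item Let $W=\Fnr$ or $\ovk$. Every map $f:\scc^0\to W$ in $\su$ that vanishes on $\Fnr$ is of the form $hd$, with $h:Z\to W$ in $\su$.
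\item The inclusion of $\ovk$ in $(\Rsm C)^0$ has a retraction in $\su$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $L$ Galois over $F$. We construct $h$ on $Z_{L,m}$ by induction on $m$. By \eqref{frechet}, the subspace $Z_{L,m-1}+dY_{L,m}$ is closed in $Z_{L,m}$. The map already defined on $Z_{L,m-1}$ and the map $f$ together define an $F_L$-linear map on this subspace, which is continuous by the open mapping theorem. Since $W_L$ is finite dimensional over the discretely valued field $F_L$, the Hahn-Banach theorem extends it to $Z_{L,m}$. Averaging over $\Gal(L/F)$, we obtain an equivariant $h_L:Z_L\to W_L$ with $h_Ld=f$.

Every object of $\su$ is functorially the direct sum of its components $(-)[\tau]$, where $\tau$ runs through the $\sg_F$-conjugacy classes of irreducible smooth $\Q$-representations of inertia. For each $\tau$, choose $L$ whose inertia group acts trivially in $\tau$. Then $Z[\tau]=Z[\tau]_L\otimes_{F_L}\Fnr$, and we define $h$ on $Z[\tau]$ as the linear extension of $h_L$. This proves (1). The proof of (2) is the same, without the induction.
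\end{proof}

The following is our main technical result.

\begin{proposition}\label{key}
There exist a quasi-isomorphism $f:\scc\simeq\st(\Fnr)$ in $\sd(\sss)$ and a homotopy $e\simeq\ev_\st f$ in $\sd(\su)$, both compatible with the inclusions of $\Fnr$.
\end{proposition}
\begin{proof}
Write $J=J(\Fnr)$. By Lemma \ref{hahn}(2), $e$ is represented on $[\scc^0\to Z]$ by a map of complexes $(e_0,e_1)$, with $e_0$ the identity on $\Fnr$.

(i) \emph{A map of resolutions.} Let $f^0:\scc^0\to J$ be adjoint to $\tr e_0$. The map $(1-\sigma,\nu)f^0$ vanishes on $\Fnr$. By Lemma \ref{hahn}(1) and adjunction, it equals $(a,b)d$ for some maps $a,b:Z\to J$ in $\sss$. Then $\nu a-(1-p\sigma)b$ vanishes on $d\scc^0$, so it factors through $\res$. Since inertia acts trivially on $J$, we get
\begin{equation}\label{lambda}
\nu a-(1-p\sigma)b=\Lambda\circ J(\tr)\circ\res,\qquad\Lambda\in{\rm End}_\sss(J).
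\end{equation}
By adjunction and Hilbert 90, endomorphisms of $J$ correspond to continuous $F$-linear forms on $J_F=\bigoplus_j\prod_nF$. They are therefore the sums $\sum_{j\geq0}\nu^j\sum_n\sigma^nJ(c_{n,j})$, where $c_{n,j}\in F$ and each inner sum is finite. Adding to $a$ and $b$ maps that factor through $J(\tr)\res$ changes $\Lambda$ by an arbitrary element of $\nu{\rm End}(J)+(1-p\sigma){\rm End}(J)$. So we may assume that $\Lambda=J(c)$, with $c\in F$.

(ii) \emph{The constant $c$ is $1$.} The operator $\nu$ vanishes on $J^{N=0}$. Hence $\nu a$ vanishes on cocycles with values in $B$, and $b$ vanishes on coboundaries of elements of $B$. Thus $\rho:=\ev b$ is a continuous linear form on $H^1(\sg_F,B)$. It satisfies
$$p\phi\rho\phi^{-1}-\rho=c\res_0,\qquad\rho(\kappa)=\ev\nu f^0(\ell)=-\ev f^0(N\ell)=1,$$
where the first equality comes from \eqref{lambda}.

Put $U_+=(1/p,1)$ and $U_-=(1,p)$. By Proposition \ref{HB}, a class $x\in H^1(\sg_F,B)$ restricts to a multiple $\rho_\pm(x)\kappa$ of $\kappa$ on $U_\pm$. The forms $\rho_\pm$ are continuous, by the open mapping theorem. Since $\phi\kappa=p\kappa$, we have $\rho_+=p\phi\rho_-\phi^{-1}$. The difference $\rho_+-\rho_-$ factors through $H^1(\sg_F,B^{(1/p,p)})/F\kappa$, so it is a multiple of $\res_0$. Now $\log\chi(g)=(g-1)\log t$, and \eqref{logs} gives
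$$\rho_+(\log\chi)=\tfrac p{p-1},\qquad\rho_-(\log\chi)=\tfrac1{p-1},\qquad\res_0(\log\chi)=1.$$
Therefore $\rho_+-\rho_-=\res_0$.

The form $\delta=\rho-\rho_-$ kills $\kappa$. It is thus a continuous form on $\prod_\Z F$, and involves finitely many coordinates. It satisfies $p\phi\delta\phi^{-1}-\delta=(c-1)\res_0$. Conjugation by $\phi$ shifts the coordinates by one, so the left side would involve at least two coordinates if $\delta$ were nonzero. Hence $\delta=0$ and $c=1$.

(iii) \emph{Conclusion.} By \eqref{lambda}, $f=(f^0,(a,b,\res))$ is a map of complexes $[\scc^0\to Z]\to\st(\Fnr)$. It is a quasi-isomorphism by Lemma \ref{resolution} and Corollary \ref{HC}. We have $\ev_\st f=(\tr e_0,e_1)$. Lemma \ref{hahn}(1), applied to $e_0-\tr e_0$, gives the homotopy.
\end{proof}
We fix $f$ and the homotopy for the rest of the paper.

\section{Galois descent}
In this section we deduce an abstract form of \eqref{formula}. The field $K$ is again arbitrary.

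\subsection{Period data}
A \emph{period datum} is a triple $(\sff,M,\gamma)$, in the relevant derived $\infty$-categories, where:
\begin{itemize}
\item $\sff$ is a complex of solid $B_{\log}[1/t]$-modules with compatible actions of $\sg_K$, of a bijective $\phi$, and of a locally nilpotent $N$;
\item $M$ is a bounded complex of $K$-Banach spaces with a finite filtration by closed subcomplexes;
\item $\gamma:\sff\to M\otimes_KB_\dr$ is a $B_{\log}[1/t]$-linear, $\sg_K$-equivariant map.
\end{itemize}
We set
$$V=\big[[\sff]^{N=0,\phi=1}\xrightarrow{\gamma}(M\otimes_KB_\dr)/F^0\big],\qquad\sa=\Rsm\sff\in\sd(\sss).$$
Continuous cochains with Fr\'echet values commute with tensoring by a Banach space. So, by \eqref{tate}, $\gamma$ induces
$$(\gamma_0,\gamma_1):\sa\to M_{\ovk}\oplus M_{\ovk}[-1],\qquad M_{\ovk}:=M\otimes_K\ovk.$$
Using the adjoint of $\gamma_1$, we define
\begin{equation}\label{defD}
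D:=\big[\sa\to J(M_{\ovk})[-1]\big]\in\sd(\sss),\qquad\iota_\hk:D\to\sa\xrightarrow{\gamma_0}M_{\ovk}.
\end{equation}
The map $\gamma_1$ is canonically zero on $D$. Hence $D\to\sff\to M\otimes_KB_\dr$ factors canonically through $\iota_\hk$.

We say that the datum is \emph{of Hyodo-Kato type} if $D$ is of Banach type and $\iota_\hk$ induces $D\otimes\ovk\simeq M_{\ovk}$. In that case we define $\tr$ as the composite $M\simeq(D\otimes\ovk)_K\xrightarrow{1\otimes\tr}D_K$. It is left inverse to $\iota_\hk$.

\begin{lemma}\label{criterion}
Let $E\in\sd(\sss)$ be of Banach type, with a $(\phi,N,\sg_K)$-equivariant map $E\to\sff$. Assume given a factorization of $E\to M\otimes_KB_\dr$ through a map $\iota:E\to M_{\ovk}$ that induces $E\otimes\ovk\simeq M_{\ovk}$.
\begin{enumerate}
\item The resulting maps $E\to D$ and $E\otimes\scc\to\sa$ have the same cone, and the second carries $(\gamma_0,\gamma_1)$ to $\iota\otimes e$.
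\item If $E\otimes B_{\log}[1/t]\simeq\sff$, then $E\simeq D$ and the datum is of Hyodo-Kato type.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $E\to\sff$ and the factorization $B_{\log}$-linearly, and apply $\Rsm$. We get a commutative diagram
$$\begin{CD}
E@>>>E\otimes\scc@>>>\sa\\
@VVV@VV{1\otimes e}V@VV{(\gamma_0,\gamma_1)}V\\
E\otimes\ovk@>>>E\otimes(\ovk\oplus\ovk[-1])@>{\iota}>{\sim}>M_{\ovk}\oplus M_{\ovk}[-1]
\end{CD}$$
whose outer rectangle defines $E\to D$. By adjunction, the map $E\otimes\scc\to\sa\to J(M_{\ovk})[-1]$ is the composite
$$E\otimes\scc\xrightarrow{1\otimes\res}E\otimes J(\ovk)[-1]\xrightarrow{\ \mu\ }J(E\otimes\ovk)[-1]\simeq J(M_{\ovk})[-1].$$
Its fiber is $E$, by Corollary \ref{HC} and Lemma \ref{mu}. This proves (1). In (2), since $E$ is of Banach type, we have $\sa\simeq E\otimes\Rsm(B_{\log}[1/t])\simeq E\otimes\scc$, and (1) applies.
\end{proof}

\subsection{The descent theorem}

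\begin{theorem}\label{descent}
For period data of Hyodo-Kato type, there is a natural quasi-isomorphism
$$\rg(\sg_K,V)\simeq\big[D_K\xrightarrow{d_0}D_K^{\oplus2}\oplus M/F^0\oplus F^0M\xrightarrow{d_1}D_K\big],$$
with $d_0,d_1$ as in Theorem \ref{main} for $r=0$. On the subcomplex $[\Phi(D)\to M/F^0]$, the map to $\rg(\sg_K,V)$ is induced by $D\to\sff$ and $M\to M\otimes_KB_\dr$.
\end{theorem}
\begin{proof}
Tate's theorem, applied to the graded pieces of $M$, gives
$$\rg(\sg_K,V)\simeq\big[\Phi(\sa)\xrightarrow{(\gamma_0,\gamma_1)}M/F^0\oplus(M/F^0)[-1]\big].$$
Apply Lemma \ref{criterion}(1) with $E=D$, then Proposition \ref{key} and Lemma \ref{mu}. We obtain natural quasi-isomorphisms
$$\sa\simeq D\otimes\scc\simeq D\otimes\st(\Fnr)\simeq\st(D).$$
They are compatible with the maps from $D$, and they carry $(\gamma_0,\gamma_1)$ to $\iota_\hk\ev_\st$. The terms of $\st(D)$ are coinduced, so
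$$\Phi(\sa)\simeq\big[D_K\xrightarrow{(1-\phi,N,0)}D_K^{\oplus2}\oplus M\xrightarrow{(a,b,\omega)\mapsto Na-(1-p\phi)b-\tr\omega}D_K\big].$$
Here $\gamma_0$ is $\iota_\hk$ on the first term and $\gamma_1$ is the projection onto $M$. Taking the fiber of $\gamma_0$ modulo $F^0$ adds the summand $M/F^0$. Taking the fiber of $\gamma_1$ modulo $F^0$ replaces $M$ by $F^0M$.
\end{proof}

\section{Hyodo-Kato cohomology with coefficients}
We attach a period datum to every de Rham local system. We then show that it is of Hyodo-Kato type in the proper case and in the semistable case.

\subsection{Definition}
Let $X$ be smooth and quasi-compact over $K$, and let $\LL$ be de Rham. Let $\BB$, $\BB^I$, $\BB_\dr$ be the pro-\'etale sheaf versions of our period rings. Set
$$\sff=\rg_\proet(X_C,\LL\otimes\BB)\otimes_BB_{\log}[1/t],\qquad M=\rg_\dr(X,\LL).$$
Scholze's Poincar\'e lemma \cite{Sch} gives a natural, filtered, $\sg_K$-equivariant quasi-isomorphism
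$$\rg_\proet(X_C,\LL\otimes\BB_\dr)\simeq M\otimes_KB_\dr$$
(see \cite[\S6]{Bo1}), and this defines $\gamma$. The fundamental exact sequence $\Q_p\simeq[[\BB[1/t]]^{\phi=1}\to\BB_\dr/\BB^+_\dr]$ shows that $V\simeq\rg_\proet(X_C,\LL)$. Hence
\begin{equation}\label{HS}
\rg(\sg_K,V)\simeq\rg_\proet(X,\LL).
\end{equation}
With $D$ as in \eqref{defD}, we define
$$\rg_\hk(X_C,\LL):=D,\qquad\rg_\hk(X,\LL):=D_K.$$
Then $D_L=\rg_\hk(X_L,\LL)$. Replacing $\LL$ by $\LL(r)$ multiplies $\phi$ by $p^{-r}$ and shifts the filtration by $r$. If $X$ is a variety over $L$, its datum over $K$ is induced from its datum over $L$. So neither $\rg_\hk(X,\LL)$ nor the property of being of Hyodo-Kato type depends on which of the two base fields we use.

\subsection{Proper varieties}

\begin{proposition}\label{proper}
If $X$ is smooth and proper and $\LL$ is de Rham with a $\Z_p$-lattice, then $(X,\LL)$ is of Hyodo-Kato type.
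\end{proposition}
\begin{proof}
First let $X$ be a point, so that $\LL$ is a de Rham representation. By the $p$-adic monodromy theorem \cite{Be1}, $D_{\rm pst}(\LL)\otimes B_{\log}[1/t]\simeq\LL\otimes_{\Q_p}B_{\log}[1/t]$, and Lemma \ref{criterion}(2) applies.

In general, the primitive and de Rham comparison theorems \cite[Th.~5.1, Th.~8.4]{Sch} show that the $H^i(V)$ are finite dimensional, that $\sff\simeq V\otimes_{\Q_p}B_{\log}[1/t]$, and that $\gamma$ induces $V\otimes_{\Q_p}B_\dr\simeq M\otimes_KB_\dr$. The truncations of $V$ and $M$ therefore filter $(\sff,M,\gamma)$, with graded pieces the shifted data of the de Rham representations $H^i(V)$. The construction \eqref{defD} is exact and does not use the Hodge filtration. So $H^i(D)=D_{\rm pst}(H^i(V))$ and $D\otimes\ovk\simeq M_{\ovk}$.
\end{proof}

\subsection{Semistable local systems}\label{semistable}
Let $\sx$ be a quasi-compact semistable formal scheme over $\so_K$, with its canonical log-structure. Let $X$, $\sx_1$, $\sx_0$ be its generic fiber, its reduction modulo $p$, and its special fiber. Following Faltings \cite{Fa} (see also \cite{DLMS}), we call $\LL$ \emph{semistable} on $\sx$ if there exist a finite locally free $F$-isocrystal $\se$ on the absolute log-crystalline site of $\sx_1$ and a Frobenius equivariant isomorphism
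\begin{equation}\label{assoc}
\se(\mathbb A_\crr)[1/t]\simeq\LL\otimes\BB_\crr.
\end{equation}
Then $\LL$ is de Rham, and its connection is the value of $\se$ on $\sx$. The notion is stable under pullback. We call $\LL$ \emph{locally semistable} if it becomes semistable on an \'etale covering by generic fibers of semistable formal schemes over rings $\so_L$.

\subsubsection{The crystalline complex}
As in Kim-Hain \cite{KH} and Ertl-Yamada \cite{EY}, we describe the monodromy by adjoining a logarithm. Let $\Log$ be the ind-isocrystal whose value on a log-PD-thickening $T$ is $\so_T[1/p][\log\tilde p]$. Here $\tilde p$ is a lift of $p$ to the log-structure of $T$, and two lifts are related by $\log(w\tilde p)=\log w+\log\tilde p$. It carries a Frobenius and the operator $N=-d/d\log\tilde p$. Let $\Log_m$ be its part of degree $\leq m$, and set
$$P:=\colim_m\ {\rm Rlim}_\phi\,\rg_\crr(\sx_1/W(k),\se\otimes\Log_m).$$
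On $P$, the map $\phi$ is invertible and $N$ is locally nilpotent. Taking the fiber of $N$ removes $\Log$, and ${\rm Rlim}_\phi$ does not change Frobenius eigenspaces. Thus
\begin{equation}\label{FM}
[P]^{N=0,\phi=p^r}\simeq[\rg_\crr(\sx_1/W(k),\se)]^{\phi=p^r}.
\end{equation}

There are three natural maps
$$p_0:P\to\rg_\crr(\sx_0/W(k)^0,\se),\qquad\iota:P\to M,\qquad\beta:P\to\sff.$$
The first two are the restrictions to the log-point $W(k)^0$ and to $\so_K$, with $\log p\mapsto0$. For the third, choose $h$ such that \eqref{assoc} and its inverse have poles of order at most $h$ in $t$. Evaluation on $\mathbb A_\crr$, with $\tilde p=[p^\flat]$, gives $\sg_K$-equivariant maps
\begin{equation}\label{betaI}
\rg_\crr(\sx_1/W(k),\se\otimes\Log)\to\rg_\proet(X_C,\LL\otimes t^{-h}\BB^I)[\ell],\qquad I\subset[1,\infty)\text{ compact}.
\end{equation}
In each bounded degree in $\ell$, take the limit over $I$ and then along $\phi$. This replaces $\BB^I$ by $\BB$ and yields $\beta$. The composite $\gamma\beta$ is evaluation on the thickenings $\BB^+_\dr/t^n$. These lie over $K$, so $\gamma\beta$ factors naturally through $\iota$.

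\subsubsection{The local computation}
Assume now that $\sx={\rm Spf}\,R$ is \emph{small}: for a uniformizer $\varpi$, the ring $R$ is \'etale over
$$\so_K\{X_0,\dots,X_q,X_{q+1}^{\pm1},\dots,X_d^{\pm1}\}/(X_0\cdots X_q-\varpi).$$
The next proof adapts two standard arguments: the rigidity argument of Hyodo-Kato \cite{HK}, \cite{CN2}, and the toric computation of \cite{Fa}, \cite{AI}, \cite{CK}, \cite{Bo2}.

\begin{proposition}\label{local}
The maps $p_0$, $\iota$, $\beta$ induce quasi-isomorphisms
$$P\simeq\rg_\crr(\sx_0/W(k)^0,\se),\qquad P\otimes K\simeq M,\qquad P\otimes B_{\log}[1/t]\simeq\sff.$$
Consequently $(X,\LL)$ is of Hyodo-Kato type, and $P\simeq\rg_\hk(X,\LL)$ compatibly with $\phi$, $N$ and the maps to $M$.
\end{proposition}
\begin{proof}
Let $S$ be the completed PD-envelope of $W(k)[u]\to\so_K$, $u\mapsto\varpi$, and let $\mathfrak a$ be the kernel of $S[1/p]\to F$, $u\mapsto0$. Let $S_R$ be the \'etale lift of $R$ over $S\{X_0,\dots,X_d^{\pm1}\}/(X_0\cdots X_q-u)$, with the Frobenius $X_i\mapsto X_i^p$. It is topologically free over $S$.

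The value $\se_R$ of $\se$ on $S_R$ is finite projective over $S_R[1/p]$. It carries commuting operators $\nabla_0,\dots,\nabla_d$, dual to $d\log u,d\log X_1,\dots,d\log X_d$, which preserve a lattice. Let $\sm$ be the Koszul complex of $\nabla_1,\dots,\nabla_d$ on $\se_R$. Let $E$ be its reduction along $S[1/p]\to F$, and let $\sm'=\ker(\sm\to E)$. The bounded Banach complex $E$ computes $\rg_\crr(\sx_0/W(k)^0,\se)$, and
$$\rg_\crr(\sx_1/W(k),\se\otimes\Log_m)\simeq[\sm[\log u]_{\leq m}]^{\nabla_0=0}.$$

(i) \emph{Frobenius.} The weights of monomials modulo $p$ grade $S_R$ by $(\Z/p)^d$. The relative Frobenius identifies $S_R\widehat\otimes_{S,\phi}S$ with the part of degree $0$. Through $\se_R\simeq\phi^*\se_R$, this grades $\sm$. On the part of degree $a$, we have $\nabla_i\equiv a_i$ modulo $p$ on a lattice, so this part is contractible if $a\neq0$. Hence $\sm\widehat\otimes_{S,\phi}S\to\sm$ is a homotopy equivalence. In particular, $\phi$ has a continuous homotopy inverse $\psi$ on $E$.

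For large $m$, the map $g\mapsto g-p^m\phi g\psi$ is an automorphism of the complex $\Hom^\bullet(E,E)$ of continuous linear maps. It sends $\nabla_0^m$ to the boundary $\nabla_0^m(1-\phi\psi)$. So $\nabla_0^m$ is homotopic to zero on $E$.

(ii) \emph{Rigidity.} We have $\|\phi^n\|^{1/n}\to0$ on $\mathfrak a$, and therefore on $\sm'$. So, for $i=0,1$, the map $g\mapsto g-p^i\phi g\psi$ is an automorphism of $\Hom^\bullet(E,\sm')$. Consequently $g\mapsto g\phi-p^i\phi g$ is a quasi-isomorphism from linear to semilinear maps. These two maps are the rows of the square whose total complex consists of the maps $E\to\sm'$ commuting with $\phi$ and $\nabla_0$ up to coherent homotopy. That complex is thus acyclic, and $\sm\to E$ has a section $s$ commuting with $\phi$ and $\nabla_0$ up to coherent homotopy.

We claim that $s:E\otimes S[1/p]\to\sm$ is a quasi-isomorphism. The terms of its cone are summands of orthonormalizable $S[1/p]$-modules, and the cone is contractible modulo $\mathfrak a$. Lifting a contraction, we find a null-homotopic endomorphism $1-\eta$ of the cone, where $\eta$ has a bounded matrix with entries in $\mathfrak a$. After base change by $\phi^n$, for $n$ large, $\eta$ has norm $<1$. So this base change of $s$ is a quasi-isomorphism. By (i), so is $s$.

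The map $\phi:\mathfrak a\to\mathfrak a$ factors through the functions on an open disc that vanish at $0$, and $u\,d/du$ is bijective on these. As $\sm'\simeq E\otimes\mathfrak a$ and $\nabla_0$ is nilpotent on the cohomology of $E$, Frobenius is zero on $[\sm'[\log u]_{\leq m}]^{\nabla_0=0}$. Hence
\begin{equation}\label{PE}
P\simeq[E[\log u]]^{\nabla_0=0},\qquad P\otimes F[\log u]\simeq E[\log u].
\end{equation}
Setting $\log u=0$ shows that $p_0$ is a quasi-isomorphism. It carries $N$ to the usual monodromy $[K:F]^{-1}\nabla_0$. Composing with $s$ and setting $u=\varpi$, $\log u=\log\varpi$ shows that $P\otimes K\simeq M$.

(iii) \emph{The toric tower.} Let $\widetilde X\to X_C$ be the affinoid perfectoid covering obtained by extracting $p$-power roots of the $X_i$. Its group $\Z_p^d$ has generators $g_i$ such that $g_iX_j^\flat=\varepsilon^{\delta_{ij}}X_j^\flat$ for $1\leq i,j\leq d$. Let $\so\mathbb A_\crr$ be the completed log-PD-envelope of $S_R\otimes_{W(k)}\mathbb A_\crr\to\widehat\so^+$. Over $\widetilde X$, it is the completed PD-polynomial algebra $\mathbb A_\crr\langle y_0,\dots,y_d\rangle$, where
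$$1+y_0=[\varpi^\flat]/u,\qquad 1+y_i=[X_i^\flat]/X_i\quad(i\geq1).$$
Fix a compact $I\subset[1,\infty)$, and let $\so\BB^I$ be the completed base change of $\so\mathbb A_\crr$ to $\BB^I$. Its de Rham complex resolves $\BB^I$. The map \eqref{betaI} is the map of de Rham complexes given by
$$\se_R\to\se_R\otimes_{S_R}\so\BB^I\to\LL\otimes t^{-h}\so\BB^I,\qquad\log u\mapsto\log[\varpi^\flat]-\log(1+y_0).$$
(For $1\in I$, the factorization of $\gamma\beta$ through $\iota$ is given by the map $\so\BB^I\to\so\BB^+_\dr$ that extends $S_R\to R$.)

Put $T=S_R\widehat\otimes_SB^I\langle y_0\rangle$. We claim that $t$ kills the cohomology of the cone of
\begin{equation}\label{toric}
T\to\rg_\proet(X_C,\so\BB^I).
\end{equation}
The target is the Koszul complex of the $g_i-1$ on $\BB^I(\widetilde X)\langle y_0,\dots,y_d\rangle$. The weights of the monomials in the $[X_i^\flat]$ decompose this module as a completed sum $\widehat\bigoplus_aQ_a$ over $a\in(\Z[1/p]\cap[0,1))^d$; see \cite[\S3]{CK}. On $Q_a$ we have $g_i=[\varepsilon^{a_i}](1+\pi\delta_i)$, with $\|\delta_i\|\leq1$.

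If $a_i\neq0$, then $\pi/([\varepsilon^{a_i}]-1)$ lies in the kernel of $\theta$ on $W(\so_{C^\flat})$, so it has norm at most $|p|$ in $B^I$. Thus $g_i-1$ is $[\varepsilon^{a_i}]-1$ times an isometric automorphism of $Q_a$. It follows that $\pi$ is null-homotopic on the Koszul complex of $\widehat\bigoplus_{a\neq0}Q_a$, and so is its multiple $t$.

The remaining summand is $Q_0=T\langle y_1,\dots,y_d\rangle$. Here $g_i=\exp(t\vartheta_i)$, with $\vartheta_i=(1+y_i)\partial/\partial y_i$. Since $v_s(t)>1/(p-1)$ on $I$, the operator $g_i-1$ is $t\vartheta_i$ times an automorphism. On $B^I\langle y_i\rangle$, the operator $\vartheta_i$ is split surjective with kernel $B^I$. This proves the claim.

(iv) \emph{The period isomorphism.} Tensor \eqref{toric} with $\se_R$ and form de Rham complexes. The map induced by \eqref{betaI} then factors as
$$P\otimes B^I[\ell]\to[\sm\widehat\otimes_SB^I\langle y_0\rangle]^{\nabla_0=0}[\ell]\to\rg_\proet(X_C,\LL\otimes t^{-h}\BB^I)[\ell].$$
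By (iii), the cohomology of the cone of the second arrow is killed by a power of $t$ that depends only on $d$ and $h$. By (ii), the middle term is $[E\otimes B^I\langle y_0\rangle]^{\nabla_0=0}[\ell]$. Since $\nabla_0$ is nilpotent on the cohomology of $E$, setting $y_0=0$ identifies it with $E\otimes B^I[\ell]$. The first arrow then becomes the specialization of \eqref{PE} at $\log u=\log[\varpi^\flat]$, so it is a quasi-isomorphism.

Take the fibers of $N$. The source becomes $P\otimes B^I$, whose limit over $I$ and then along $\phi$ is $P\otimes B$. The cohomology of the limit of the cones is still killed by a power of $t$. So $P\otimes B_{\log}[1/t]\to\sff$ is a quasi-isomorphism on the fibers of $N$, and hence a quasi-isomorphism. The last assertion of the proposition follows from Lemma \ref{criterion}(2), applied to $P\otimes\Fnr$.
\end{proof}

\section{Arithmetic $p$-adic pro-\'etale cohomology}
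We can now prove the theorems of the introduction and compute an example.

\subsection{Globalization}
\begin{proof}[Proof of Theorem \ref{coeff}]
The proper case follows from Proposition \ref{proper}, Theorem \ref{descent} and \eqref{HS}.

Let $\LL$ be locally semistable. On quasi-compact $U$ \'etale over $X$, the presheaf $U\mapsto\rg_\hk(U_C,\LL)$ is obtained from cohomology of sheaves by products, filtered colimits and fibers, all in nonnegative degrees. So it satisfies \'etale hyperdescent, and so do its Galois invariants and its tensor product with $\ovk$. For general $X$, we define $\rg_\hk(X,\LL)$ as the limit over quasi-compact opens.

Semistable formal models form a base of the \'etale topology \cite[\S2.2]{CN1}, and semistability is stable under pullback. By Proposition \ref{local}, every $U$ is therefore covered by affinoids on which $\LL$ is of Hyodo-Kato type. Claim (1) follows by descent along a hypercovering by such affinoids, and it defines $\tr$ on all $U$. Both sides of (2) are now hypersheaves. Theorem \ref{descent} identifies them naturally on the full subcategory of pairs of Hyodo-Kato type, which generates the topology. This identification extends uniquely to all locally semistable pairs.
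\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) \emph{Smooth rigid analytic varieties.} Claim (1) is Theorem \ref{coeff} for $\LL=\Q_p(r)$. By Proposition \ref{local}, our $\rg_\hk(X)$ is obtained by descent from the log-crystalline cohomology of semistable models, which is its definition in \cite[\S4.2]{CN1}.

On a small model $\sx$, the quasi-isomorphism \eqref{FM} identifies \eqref{syn} naturally with
$$\big[[\rg_\crr(\sx_1/W(k))_{\Q_p}]^{\phi=p^r}\to\rg_\dr(X)/F^r\big].$$
This is the Fontaine-Messing complex used in \cite[\S4.1]{CN1}. By the last assertion of Theorem \ref{descent} and the definition of $\beta$, its map to pro-\'etale cohomology is given by evaluation on $\mathbb A_\crr$ and the fundamental exact sequence. This is the Fontaine-Messing period map, and (2) follows by descent.

(ii) \emph{Singular varieties.} Smooth varieties generate the \'eh-topology, and their filtered de Rham cohomology satisfies \'eh-hyperdescent \cite{Guo}. The same is true of $\rg_\hk$, which is a natural direct summand of $\rg_\dr$ through $\iota_\hk$ and $\tr$. Pro-\'etale cohomology of $\Q_p(r)$ satisfies \'eh-hyperdescent on all varieties, because \'eh-coverings are $v$-coverings (see \cite[\S2]{Bo2}). So the natural quasi-isomorphism of (i) extends to all rigid analytic varieties.

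(iii) \emph{Dagger varieties.} For a dagger affinoid with presentation $\{X_h\}$, every term is the colimit of the corresponding terms for the $X_h$, and one then sheafifies. Both operations commute with finite limits, which gives (1). For smooth $X$, the Hyodo-Kato and syntomic complexes obtained in this way are those of \cite{CN1}, by \cite[\S\S6.2, 6.3]{CN1}. The map $\alpha_r$ is defined in \cite[\S7.1]{CN1} by the same colimit. This gives (2).
\end{proof}

\subsection{Applications and examples}
Write $H^j=H^j_\hk(X)$. The complex \eqref{formula} yields a spectral sequence with three columns, converging to $H^*_\proet(X,\Q_p(r))$. The $j$th row of its first page is
\begin{equation}\label{row}
H^j\xrightarrow{d_0}(H^j)^{\oplus2}\oplus H^j(\rg_\dr(X)/F^r)\oplus H^j(F^r\rg_\dr(X))\xrightarrow{d_1}H^j.
\end{equation}
Omitting $H^j(F^r\rg_\dr(X))$ gives a spectral sequence for syntomic cohomology.

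\begin{proof}[Proof of Theorem \ref{groups}]
The quotient of \eqref{formula} by the syntomic subcomplex is $F^r\rg_\dr(X)[-1]$, and $d_1$ gives the connecting map. This proves (1).

The complex $F^r\rg_\dr(X)$ lies in degrees $\geq r$, so $\alpha_r$ is injective in degrees $\leq r+1$. The map $\partial$ factors through $H^{i-2}/(1-p^{1-r}\phi)$. For a smooth quasi-compact dagger variety, $H^{i-2}$ is finite dimensional \cite[\S5.2]{CN1}. If $k$ is algebraically closed, this quotient therefore vanishes by the Dieudonn\'e-Manin theorem.

For the failure of injectivity, take $K=\Q_p$, $r=2$ and $X=A\times A$, where $A$ is an elliptic curve with good supersingular reduction. Then $H^j=H^j_\dr(X)$, $N=0$ and $\tr$ is the identity. Since $H^3$ has slope $3/2$, the syntomic spectral sequence shows that $H^2/(\phi-p)$ injects into $H^4_\synt(X,\Q_p(2))$. On the summand $H^1_\dr(A)^{\otimes2}$ of $H^2$, consider the linear form $x\otimes y\mapsto\langle x,\phi y\rangle$. It vanishes on the image of $\phi-p$. If $\omega\neq0$ is an invariant differential, the form is nonzero on $\omega\otimes\omega\in H^2(F^2\rg_\dr(X))$, because $\phi$ has no eigenvector in $H^1_\dr(A)$. So $\partial(\omega\otimes\omega)\neq0$, which completes (2).

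In (3), coherent cohomology vanishes in positive degrees. So for $j\geq r$ we have $H^j(\rg_\dr(X)/F^r)=0$, and the map $H^j(F^r\rg_\dr(X))\to H^j_\dr(X)$ is surjective. It is bijective for $j>r$. Since $\tr$ is surjective, $E_2^{2,j}=0$ for $j\geq r$. Thus, for $i\geq r+2$, the group $H^i_\proet(X,\Q_p(r))$ is an extension of $E_2^{0,i}=(H^i)^{N=0,\phi=p^r}$ by $E_2^{1,i-1}$. The map $(a,b,\omega)\mapsto(\omega-\iota_\hk\tr\omega,(a,b))$ identifies $E_2^{1,i-1}$ with the left hand term of the statement.
\end{proof}

The surface $A\times A$ shows that the trace cannot be dropped from \eqref{formula}: syntomic cohomology is not, in general, a direct summand of pro-\'etale cohomology.

\subsubsection*{The Drinfeld space}
Let $K$ be finite over $\Q_p$, let $\mathbb H$ be the Drinfeld space of dimension $d$ over $K$, and let $0\leq r\leq d$. The groups $H^i_\proet(\mathbb H,\Q_p(r))$ for $i\leq r$ are computed in \cite[\S7.2]{CN1}. We obtain the others.

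Let ${\rm Sp}_j$ be the generalized Steinberg representations of ${\rm GL}_{d+1}(K)$, with ${\rm Sp}_0$ trivial and ${\rm Sp}_j=0$ for $j\notin[0,d]$. By \cite{CDN}, $H^j_\dr(\mathbb H)={\rm Sp}_j(K)^*$ and $H^j=F\otimes_{\Q_p}{\rm Sp}_j(\Q_p)^*$, with $N=0$ and $\phi=p^j\phi_F$. So the row \eqref{row} has the following cohomology:
\begin{itemize}
\item for $j>r$, only $E_2^{1,j}\simeq{\rm Sp}_j(K)^*$;
\item for $j=r$, only $E_2^{0,r}\simeq{\rm Sp}_r(\Q_p)^*$ and $E_2^{1,r}\simeq{\rm Sp}_r(\Q_p)^*\oplus\Omega^r(\mathbb H)^{d=0}$.
\end{itemize}
Moreover $E_2^{2,r-1}\simeq{\rm Sp}_{r-1}(\Q_p)^*$. The differential $E_2^{0,r}\to E_2^{2,r-1}$ vanishes, since it is equivariant and the ${\rm Sp}_j$ are irreducible and pairwise non-isomorphic. Hence $H^i_\proet(\mathbb H,\Q_p(r))\simeq{\rm Sp}_{i-1}(K)^*$ for $i\geq r+2$, and there is an equivariant exact sequence
$$0\to{\rm Sp}_{r-1}(\Q_p)^*\to H^{r+1}_\proet(\mathbb H,\Q_p(r))\to{\rm Sp}_r(\Q_p)^*\oplus\Omega^r(\mathbb H)^{d=0}\to0.$$

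\end{document}
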